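# The singular limit of the fourth order regularization of the Perona–Malik equation in the presence of edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the limit of De Giorgi's fourth order regularization of the one-dimensional Perona–Malik equation, in the original time scale, for signals with finitely many edges. For well prepared approximations of a piecewise subcritical datum, and for almost every choice of the jump heights, the whole family of solutions converges for all times, with an explicit rate.

The limit solves the Perona–Malik equation between the edges, with zero flux across them. Edges neither move nor blur, no new edge appears, and an edge disappears for good when its height reaches zero. Each edge carries the cubic profile known from the static theory.

**MSC2020:** 35B25, 35K35, 35R25, 49J45.

## 1 Introduction

This paper is about the evolution problems
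$$u_t=\big(\phi'(u_x)-\varepsilon^2u_{xxx}\big)_x\ \text{ in }(0,1),\qquad u_x=u_{xxx}=0\ \text{ at }x\in\{0,1\},\tag{1.1}$$
where $\phi(p):=\frac12\log(1+p^2)$. They are the gradient flows of
$$E_\varepsilon(u):=\int_0^1\Big\{\phi(u')+\frac{\varepsilon^2}2(u'')^2\Big\}dx.$$
The two terms play different roles.

- The first one generates the equation $u_t=(\phi'(u_x))_x$ of Perona and Malik [14]. It is forward parabolic in the *subcritical* region $|u_x|<1$, and backward parabolic where $|u_x|>1$. It was designed to smooth a signal while preserving its edges, and in computations it does so, although it is ill-posed [13].
- The second one makes the problem well-posed. De Giorgi [7] conjectured that, for a fixed smooth datum, the regularized solutions converge as $\varepsilon\to0^+$.

The question behind the conjecture is whether the regularization really produces an edge-preserving diffusion, and which one.

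*Static results.* After rescaling, the Gamma-limit of $E_\varepsilon$ charges every jump with the square root of its height [2]. Gobbino and Picenni proved that minimizers with a fidelity term are staircases [10], whose vertical parts have a cubic profile [11].

*Dynamic results.* The experiments in [3] show a fast formation of steps, followed by diffusion in the subcritical regions, and then by a slow motion of the plateaus. Generalized solutions with jumps were proposed by Kichenassamy [13]. For the semi-discrete scheme, which has a maximum principle, limits with jumps were obtained in [4] and, under a different scaling, in [9].

For (1.1), Caselli, Freguglia and Picenni [5] recently proved convergence along subsequences, together with a maximum principle and monotonicity of the total variation for the limits. They identify the limit for smooth subcritical data, and they show that it does not depend continuously on the datum. We know of no result that identifies the limit of (1.1) when edges and diffusion are both present.

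*Main contribution.* We consider a datum with finitely many jumps and arbitrary subcritical slopes. We approximate it with one steep interval for each jump, in such a way that the initial velocities converge. In Theorem 3.3 we prove the following.

- The whole family converges, on every bounded time interval, to the solution of the Perona–Malik equation with Neumann conditions at the edges.
- The convergence continues through the times at which an edge vanishes, provided that edges vanish one at a time and with nonzero speed. This holds for almost every choice of the initial heights.
- At all other times the backward region consists of exactly one interval for each edge, where the solution has the cubic profile of [11].

We do not settle De Giorgi's conjecture for a fixed smooth datum. That would also require control of the initial phase in which the edges form.

*Heuristics.* Set $L:=|\log\varepsilon|$. An edge of height $H$ has energy of order $\varepsilon^{1/2}L^{3/4}|H|^{1/2}$. The flux through it is the derivative of this energy with respect to $H$, and hence it vanishes in the limit. Two obstacles stand in the way of a proof.

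First, the shape of an edge relaxes in a time of order $H^2/L$, which is only logarithmically short. Moreover, an edge stores far more energy than the amount, of order $\varepsilon$, needed to create the seed of a new edge. Energy estimates alone therefore do not exclude that an edge breaks up.

Second, an edge whose height tends to zero eventually collapses under its own flux. The solution then crosses the backward regime with no small parameter left, and any surviving fragment could grow into a new edge. We do not follow this last stage. We show instead that no fragment can become larger than the edge was when its flux reached a record value. Since the records diverge, no fragment survives.

*Structure of the paper.* Section 2 describes the limit evolution, and Section 3 states the results. Section 4 contains the estimates for a single edge and for the subcritical regions. Section 5 deals with edges that persist, and Section 6 with edges that vanish.

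## 2 Notation and the limit evolution

*The regularized problem.* A function on a closed interval is *Neumann-smooth* if it is smooth and its derivatives of odd order vanish at both endpoints. For such a datum $f_\varepsilon$, problem (1.1) has a unique global smooth solution $u_\varepsilon$. Its mean is constant, and
$$\|u_\varepsilon(t)-u_\varepsilon(s)\|_{L^2}^2\le E_\varepsilon(f_\varepsilon)\,|t-s|.\tag{2.1}$$
This follows from [5, Propositions 2.1 and 2.2] by even reflection.

*The subcritical problem.* For a $C^1$ datum with $\max|f'|<1$, the Neumann problem for the Perona–Malik equation on an interval is uniformly parabolic. It has a global solution, Neumann-smooth for $t>0$, along which $\max|u_x|$ does not increase [12].

**Definition 2.1.** A function $f$ is *admissible* if there are points $0<x_1<\dots<x_N<1$, called *edges*, such that $f$ has a nonzero jump at each of them, and $f$ is Neumann-smooth with $\max|f'|<1$ on each of the $N+1$ intervals they determine.

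The *limit evolution* $u$ of $f$ is obtained by solving the Neumann problem separately on these intervals. When a jump $H_j(t):=u(x_j^+,t)-u(x_j^-,t)$ first vanishes, the edge $x_j$ is removed, the two adjacent intervals are merged, and the construction continues. Such a time is a *closing time*.

The evolution is *nondegenerate* on $[0,T]$ if, at every closing time in $[0,T]$, only one jump vanishes, and it does so with nonzero left derivative.

At a closing time $T_i$ the merged datum is of class $C^{1,1}$. The function $u_t$ stays bounded, by the maximum principle. Rescaled interior estimates then give, until the next closing time and on bounded time intervals,
$$|\partial_x^{\,n+1}u|\le C_n(t-T_i)^{(1-n)/2}\qquad\forall n\ge1.\tag{2.2}$$
Away from the space-time points where an edge is removed, $u$ is smooth up to each side of the edges.

**Proposition 2.2.** *Fix the edges and the derivative of $f$ between them. For almost every vector of initial jump heights, the limit evolution is nondegenerate for all times.*

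*Proof.* By continuous dependence the good heights form an open set, so we may use Fubini's theorem. Fix $j$ and all the other heights, and consider the evolution in which $x_j$ is never removed. Its jump at $x_j$ is $H_j(0)+\psi(t)$, where neither the smooth function $\psi$ nor the other closing times depend on $H_j(0)$.

It coincides with the limit evolution until this jump vanishes. Hence $x_j$ closes in a degenerate way only if $-H_j(0)$ is a critical value of $\psi$, or the value of $\psi$ at another closing time. By Sard's theorem these values form a null set. ∎

## 3 Statement of main results

**Definition 3.1.** A family $\{f_\varepsilon\}$ of Neumann-smooth functions on $[0,1]$ is a *well prepared approximation* of an admissible $f$ if the following conditions hold.

- **(W1)** Positions and velocities converge, in the sense that
$$\|f_\varepsilon-f\|_{L^2}+\big\|\big(\phi'(f_\varepsilon')-\varepsilon^2f_\varepsilon'''\big)'-u_t(0)\big\|_{L^2}=O(\varepsilon^{1/4}).$$
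- **(W2)** We have $|f_\varepsilon'|<1$ at distance at least $\sqrt\varepsilon$ from the edges. Within this distance of each edge, $|f_\varepsilon'|$ has only one local maximum point with value at least $1$.

The rate in (W1) is that of a bounded error on an interval of length $\sqrt\varepsilon$.

**Proposition 3.2.** *Every admissible function has a well prepared approximation.*

**Theorem 3.3 (Convergence for all times).** *Let $f$ be admissible, and assume that its limit evolution $u$ is nondegenerate on $[0,T]$. Let $u_\varepsilon$ solve (1.1), starting from any well prepared approximation of $f$. Then the following statements hold.*

*(1) (Convergence.) There is a constant $C$ such that, for small $\varepsilon$,*
$$\max_{0\le t\le T}\|u_\varepsilon(t)-u(t)\|_{L^2}\le C\varepsilon^{1/4}|\log\varepsilon|^{3/8}.$$

*(2) (No new edges.) Let $t\in[0,T]$ not be a closing time. For small $\varepsilon$ the set $\{|u_{\varepsilon,x}(t)|>1\}$ consists of exactly one interval for each edge of $u(t)$, and this interval shrinks to the edge. Moreover $u_{\varepsilon,x}(t)\to u_x(t)$ uniformly on compact sets without edges, and $E_\varepsilon(u_\varepsilon(t))\to\int_0^1\phi(u_x(t))\,dx$.*

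*(3) (Profile and flux.) At such a time consider an edge of height $H$. Let $X_\varepsilon$ be the maximum point of $|u_{\varepsilon,x}(t)|$ near it, and set $\Lambda:=(3|H|/2)^{1/2}$. Then, locally uniformly in $y$,*
$$u_\varepsilon\big(X_\varepsilon+\varepsilon^{1/2}|\log\varepsilon|^{-1/4}y,t\big)-u_\varepsilon(X_\varepsilon,t)\to\begin{cases}\dfrac{H}{4\Lambda^3}(3\Lambda^2y-y^3)&\text{if }|y|\le\Lambda,\\[1ex] \dfrac H2\operatorname{sgn}y&\text{if }|y|\ge\Lambda.\end{cases}$$
*The flux $\phi'(u_{\varepsilon,x})-\varepsilon^2u_{\varepsilon,xxx}$ at $X_\varepsilon$ is asymptotic to $\operatorname{sgn}(H)\,\Lambda^{-1}\varepsilon^{1/2}|\log\varepsilon|^{3/4}$.*

The theorem has a consequence for data without jumps. Let $f\in C^1([0,1])$. Let $K\subset(0,1)$ be a finite union of closed intervals such that $f'\ne0$ on $K$ and $|f'|<1$ on the closure of the complement. Let $u^K$ be equal to $f$ on $K$, and solve the Neumann problem on each component of the complement.

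By Hopf's lemma, jumps with the sign of $f'$ open immediately at $\partial K$. Let $T_K>0$ be the first positive time at which one of them vanishes. If $f$ is monotone, then $T_K=+\infty$.

**Corollary 3.4 (Frozen staircases).** *There are smooth data $f_\varepsilon\to f$, uniformly, whose solutions converge to $u^K$ in $L^2$, locally uniformly in $[0,T_K)$.*

We end with some comments on the proof. In Section 5 we control the velocity through a lower bound for the second variation. Such bounds are a classical tool for sharp interface limits [8, 1]. Here the bound is sharp in the logarithm, and we apply it along the true solution, so that no asymptotic expansion is needed.

In Section 6 we blow up around a vanishing edge. Before the collapse the limit is a heat equation with a singular transmission condition, similar to the one that Esedoḡlu [9] derived from the discrete scheme. After the collapse we must allow any number of fragments, of either sign.

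## 4 Technical preliminaries

We argue along an arbitrary sequence $\varepsilon\to0^+$, and all estimates are meant for small $\varepsilon$. A quantity is *negligible* if it is $O(\varepsilon^n)$ for every $n$. We write $o_\eta(1)$ for a quantity whose absolute value has an upper limit that tends to $0$ with $\eta$. We set
$$L:=|\log\varepsilon|,\qquad\sigma:=\varepsilon^{1/4}L^{3/8},\qquad R:=\sigma/\varepsilon,\qquad\text{so that}\quad\sigma^3R=L^{3/2}.$$

*Fast variables.* We work on $(0,1/\varepsilon)$ with $U(x,t):=\varepsilon^{-1}u_\varepsilon(\varepsilon x,\varepsilon^2t)$ and
$$p:=U_x,\quad\mu:=\phi'(p)-p_{xx},\quad v:=U_t=\mu_x,\quad e:=\phi(p)+\tfrac12p_x^2,\quad h:=\mu p-\phi(p)+\tfrac12p_x^2.$$
These satisfy
$$h_x=pv,\qquad v_t=(\phi''(p)v_x)_x-v_{xxxx}.\tag{4.1}$$
Our solutions have energy $O(1/\varepsilon)$, and all derivatives of $\phi'$ are bounded. By parabolic smoothing, every derivative of $p$ is therefore bounded by a power of $1/\varepsilon$ after unit time, and from the start if this is true initially. We call these the *rough bounds*.

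The function $G(p):=\operatorname{sgn}(p)\sqrt{2\phi(p)}$ is smooth, with $G'>0$ and $G'(0)=1$. For $p\ge1/2$ we have $G'\le C/(pG)$ and $|G''|\le C/(p^2G)$. The defect $\rho:=p_x-G(p)$, familiar from the Modica–Mortola functional, solves
$$\rho_x=-G'(p)\rho-\mu.\tag{4.2}$$

*Layers.* Fix $p_1\in(1/2,1)$ with $p_1>\max|f'|$. A *layer* is a component $I=(a,b)$ of $\{|p|>p_1\}$. Let $P$ be the maximum of $|p|$ in $I$, attained at $X$, and set
$$J:=\int_Ip\,dx,\qquad\ell:=\phi(P),\qquad w:=\frac P{\sqrt\ell},\qquad\nu:=\frac\ell P=\frac{\sqrt\ell}w,\qquad I^+:=(a-L^2,b+L^2).$$
We denote by $\Pi$ the complement of all the intervals $I^+$, and we call its components *plateaus*. Negative layers are treated by symmetry.

### 4.1 Estimates at a fixed time

**Lemma 4.1.** *Assume that $|p|\le p_1$ in $B:=(x_0-L^2,x_0+L^2)$ and $\|v\|_{L^2(B)}\le1$. Then $|p_x(x_0)|+|p_{xx}(x_0)|\le C\|v\|_{L^2(B)}$, up to a negligible error.*

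*Proof.* Near the boundary of the domain we extend $p$ oddly. Since $|p_{xx}|\le1$ somewhere in $B$, we have $|\mu|\le CL$ and $|p_x|\le CL$ in $B$. The function $y=p_x$ solves $-y''+\phi''(p)y=v$, with $\phi''(p)\ge c>0$. The solution with zero boundary values has $H^2$ norm at most $C\|v\|_{L^2}$. The remainder decays exponentially away from $\partial B$, by the maximum principle. ∎

Set $c_0:=4\sqrt2/3$.

**Lemma 4.2 (Shape of a layer).** *Consider positive layers with $P\to\infty$ and*
$$|h(a)|+|h(b)|+\frac1\nu\int_I|v|\,dx\le\delta,$$
*where $\delta$ is small. Assume also that $|I|\le4w$, or that $p$ has only one local maximum in $I$, or that $|h|\le\delta$ in $I$. Then the following hold.*

*(1) We have $\mu=(1+O(\delta))\nu$ in $I$. The layer consists of two monotone flanks, where $p\le P/2$, and a strictly concave central part. On the left flank, and symmetrically on the right one,*
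$$p_x\asymp G(p),\qquad|\rho|\le C\,\frac{|h(a)|+\nu p}{G(p)}.\tag{4.3}$$

*(2) Up to errors $o_\delta(1)$, we have $p(X+wy)/P=1-y^2/2$ on the layer, $(X-a)/w=(b-X)/w=\sqrt2$, and $J/(Pw)=c_0$. In particular $J\mu^2=(c_0+o_\delta(1))\ell^{3/2}$.*

*(3) With $\mathcal E:=2\sqrt{c_0}\,\ell^{3/4}\sqrt J\asymp\ell w$, we have*
$$(1-o(1))\,\mathcal E\le\int_Ie\,dx\le(1+o_\delta(1))\,\mathcal E.$$

*Proof.* By (4.1) we have $|h|\le2\delta\ell$ in $I$. Since $h(X)=\mu(X)P-\ell$, we obtain $\mu=(1+O(\delta))\nu$. Starting from $a$, and as long as $p$ increases, we have $|h-h(a)|\le\delta\nu p$, and hence
$$\tfrac12p_x^2=\phi(p)-(1+O(\delta))\nu p+h(a).$$
Since $\nu p\le\frac23\phi(p)$ for $p_1\le p\le P/2$, the function $p$ increases up to $P/2$, and (4.3) holds.

Let $\hat p(y):=p(X+wy)/P$, and fix $\vartheta>0$. Where $\hat p\ge\vartheta$, we have $\hat p''=-1$ and $\frac12\hat p'^2=1-\hat p$, up to errors $O(\delta)+o(1)$. Thus every component of $\{p>P/2\}$ lies in an approximately parabolic arc, whose length above level $P/10$ exceeds $5w/2$.

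Each of the three extra assumptions forces this component to be unique. For the third one, note that $p$ then has no critical point with $p\le P/2$. The parts of the flanks where $p\le\vartheta P$ have length at most $C\vartheta w$, and $e\le C\ell$ there. Letting $\vartheta\to0$ we obtain (1), (2) and the upper bound in (3).

For the lower bound, let $d$ be the length of the interval $\{p>P/\ell\}$. There $\phi(p)\ge(1-o(1))\ell$, and the integral of $p-P/\ell$ is $(1-o(1))J$. A parabola minimizes $\int p_x^2$ under this constraint, and so
$$\int_Ie\ge(1-o(1))\big(\ell d+6J^2d^{-3}\big)\ge(1-o(1))\,\mathcal E.\qquad∎$$

A layer is *$\eta$-regular* if $\varepsilon^{-1/5}\le P\le\varepsilon^{-1}$, $|I|\le4w$, no other layer meets $(X-5w,X+5w)$, and
$$\int_{X-5w}^{X+5w}v^2\,dx\le\eta\,\frac\ell{w^3}.$$

**Lemma 4.3 (Second variation).** *For small $\eta$, an $\eta$-regular layer satisfies the assumptions of Lemma 4.2 with $\delta=C\sqrt\eta$. We have $|\mu|\le C\nu$ in $I^+$ and $|p|\le C\nu$ on $\partial I^+$. In $I^+$ the value $|p|=p_1$ is taken only at $a$ and $b$, transversally. Moreover*
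$$\int_{I^+}\big(V_{xx}^2+\phi''(p)V_x^2\big)dx\ \ge\ \frac cw\,\sup_{I^+}V_x^2-\frac C{w^4}\int_IV^2dx\qquad\forall V\in H^2(I^+).\tag{4.4}$$

*Proof.* In $(X-5w,X+5w)$ we have $\int|v|\le C\sqrt\eta\,\nu$. On $(a-w,a)$ we have $|p|\le p_1$, so that $\mu$, $p_x$ and $h(a)$ are bounded. Evaluating $h$ at $X$ then gives $|\mu|\le C\nu$. By (4.2),
$$|\rho|\le C\nu\quad\text{in }[\alpha,a],\qquad\alpha:=a-L^2.$$
Hence $|h(a)|\le C\nu$, and $|p|\le Ce^{-c(a-x)}+C\nu$ in $[\alpha,a]$. This proves everything except (4.4).

Set $q:=V_x$, $\beta:=G'(p)$ and $F:=q_x-\beta q$. Let $d$ be the point of the left flank where $p=\vartheta P$, with $\vartheta$ small. Since $\phi''=G'^2+GG''$, we have
$$\int_\alpha^d\big(q_x^2+\phi''(p)q^2\big)=\int_\alpha^dF^2+\big[\beta q^2\big]_\alpha^d-\int_\alpha^dG''(p)\rho\,q^2.\tag{4.5}$$

In $[\alpha,a]$ we have $\beta\ge c$, and $\beta=1+o(1)$ in the left half. Solving $q_x-\beta q=F$ backward from $a$ gives
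$$\sup_{[\alpha,a]}q^2+\int_\alpha^aq^2\le Cq(a)^2+C\int F^2,\qquad\beta(\alpha)q(\alpha)^2\le\frac23\int F^2+\varepsilon\,q(a)^2.$$

In $[a,d]$ set $\psi(x):=\exp\int_a^x\beta$. By (4.3), the function $\log(\psi/G(p))$ varies by at most $C\nu\int_{p_1}^PG^{-4}dp\le C$. Therefore $\psi\asymp G(p)$ and $\int_a^d\psi^{-2}\le C\vartheta w/\ell$. Since $(q/\psi)_x=F/\psi$, we obtain
$$\Theta:=\sup_{[a,d]}\frac{q^2}{\psi^2}\le\frac C\ell\,q(d)^2+\frac{C\vartheta w}\ell\int F^2.$$
Using (4.3) once more,
$$\int_a^d|G''\rho|\,q^2\,dx\le C\Theta\nu\int_{p_1}^P\frac{dp}{pG(p)}\le C\Theta\,\frac\ell w.$$

For small $\vartheta$, the expression (4.5) is thus at least $\frac14\int F^2-Cq(d)^2/w$. We also have $\sup_{[\alpha,d]}q^2\le Cq(d)^2+Cw\int F^2$. The right side of the layer is symmetric.

The remaining central interval has length comparable to $w$, and $\phi''(p)\ge-Cw^{-2}$ there. We conclude by applying on this interval the interpolation inequality $w^{-1}\sup q^2\le\theta\int q_x^2+C_\theta w^{-4}\int V^2$, with $\theta$ small. ∎

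We need a localized version of (4.4). Let $\chi=\zeta^4$, where $0\le\zeta\le1$ and $|\zeta^{(n)}|\le C_nr^{-n}$ with $r\ge1$. Integration by parts gives
$$\int V_{xx}(\chi V)_{xx}=\int\Big(\chi V_{xx}^2+2\chi_{xx}VV_{xx}-\tfrac12\chi_{xxxx}V^2\Big).\tag{4.6}$$
If all layers are regular and $\zeta'$ is supported in $\Pi$, it follows that
$$\begin{aligned}\int\big(V_{xx}(\chi V)_{xx}+\phi''(p)V_x(\chi V)_x\big)\ge{}&c\int_\Pi\chi V_x^2-\frac C{r^2}\int_{\operatorname{supp}\zeta'}V^2\\&+\sum_j\chi(X_j)\Big(\frac c{w_j}\sup_{I_j^+}V_x^2-\frac C{w_j^4}\int_{I_j}V^2\Big).\end{aligned}\tag{4.7}$$

### 4.2 Estimates in the subcritical region

**Lemma 4.4 (Approximate maximum principle).** *For $0\le t-t_0\le C\varepsilon^{-2}$, let $\Omega(t)$ be intervals with continuous endpoints, on which $|p|\le p_1$ and $|p_x|=O(\varepsilon^{3/10})$. Let $\bar p$ solve $\bar p_t=\phi'(\bar p)_{xx}$ there, with*
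$$|\partial_x^n\bar p|\le C\varepsilon\,(R^2+t-t_0)^{(1-n)/2},\qquad1\le n\le4.\tag{4.8}$$
*If $|p-\bar p|\le M\sigma$ on the parabolic boundary, for a fixed $M\ge1$, then $|p-\bar p|\le CM\sigma$ everywhere. The constant $C$ does not depend on $M$.*

*Proof.* Let $\lambda(t_0)=2M\sigma$ and $\lambda'=C\varepsilon(R^2+t-t_0)^{-1/2}\lambda$, so that $\lambda\le CM\sigma$. For large $C$, the function $y:=p-\bar p-\lambda$ satisfies
$$y_t\le\big(\phi'(p)-\phi'(\bar p+\lambda)\big)_{xx}-y_{xxxx},$$
and it is negative on the parabolic boundary. We multiply by $y_+^{n-1}$, with $n=100$. We have
$$-\int y_+^{n-1}y_{xxxx}=-(n-1)\int y_+^{n-2}y_{xx}^2+\frac{(n-1)(n-2)(n-3)}3\int y_+^{n-4}y_x^4.$$
The second order term contributes at most $-c\int y_+^{n-2}y_x^2+C\varepsilon^2\int y_+^n$. By Young's inequality,
$$\frac d{dt}\int y_+^n\le C\varepsilon^2\int y_+^n+C\int_{\Omega(t)}|y_x|^n.$$
Hence $\int y_+^{100}=O(\varepsilon^{27})$. Since $|y_x|\le1$, we obtain $y_+=O(\varepsilon^{27/101})=o(\sigma)$. The lower bound is symmetric. ∎

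**Lemma 4.5 (Smoothness at scale $R$).** *On $\{|x-x_0|\le R/2\}\times[t_0,t_1]$, with $t_1-t_0\le R^2$, assume the rough bounds and $|p|\le L^3\sigma$. Assume also that $\int(p-c)^2dx\le C\sigma^2R$ for a constant $c$ with $|c|\le L^3\sigma$. If $t_1-t_0=R^2$, then*
$$|\partial_x^n(p-c)|\le C_n\sigma R^{-n}\quad\text{at }(x_0,t_1),\qquad\forall n\ge0.$$
*The same holds on shorter time intervals if bounds of this form hold at time $t_0$.*

*Proof.* In the variables $x/R$ and $t/R^2$, the function $Y:=(p-c)/\sigma$ solves
$$Y_t-Y_{xx}+R^{-2}Y_{xxxx}=\mathcal F_{xx},\qquad\mathcal F:=(\phi'(p)-p)/\sigma.$$
By (4.6), the energy estimate on nested cylinders $Q'\subset Q$ reads
$$\|Y\|_{L^\infty H^n\cap L^2H^{n+1}(Q')}\le C\big(1+\|Y\|_{L^2H^n(Q)}+\|\mathcal F\|_{L^2H^{n+1}(Q)}\big),$$
uniformly in $R$. Moser's inequality gives $\|\mathcal F\|_{H^{n+1}}\le C\sigma(1+\|Y\|_{H^{n+1}})$. After finitely many iterations on nested cylinders, the powers of $\sigma$ overcome the rough bounds and the last term is absorbed. We conclude by induction on $n$. ∎

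## 5 Persistent edges

*References.* Consider one stage of the limit evolution, during which no edge is removed. If it ends at a closing time, continue it for a short time without removing the edge. A *reference* $\bar U$ is this function, written in fast variables and possibly translated in time. We use it from a time $t_0$ that corresponds either to the initial time, or to a time between $R^2$ and $CR^2$ after the previous closing time.

We still call $x_j$ its edges. We write $\bar p$, $\bar\mu=\phi'(\bar p)$, $\bar v$ and $\bar J_j$ for its slope, flux, velocity and jumps. By (2.2), the slope satisfies (4.8) on each interval. Each piece extends by reflection across its endpoints, and at distance $d\le c/\varepsilon$ from an edge
$$|\bar v|\le C\varepsilon,\quad|\bar p|\le C\varepsilon d,\quad|\bar p_t|=|\bar v_x|\le C\varepsilon^3d,\quad|\bar v_t|+|\bar v_{xx}|\le C\varepsilon^3,\quad|\bar v_{xxx}|\le C\varepsilon^4.\tag{5.1}$$

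If the stage ends at a closing time $t_*$, we call $x_1$ the closing edge, and we assume that its jump is positive before $t_*$. Then $\bar J_1'\le-c\varepsilon$ for $|t-t_*|\le c\varepsilon^{-2}$. All other jumps satisfy $|\bar J_j|\ge c/\varepsilon$.

We say that $U$ is *prepared* at a time, which may depend on $\varepsilon$, if the following hold.

- **(P1)** There is exactly one layer for each edge, and no other. It is $o(1)$-regular, with $\varepsilon|X_j-x_j|=o(\nu_j)$ and $J_j-\bar J_j=O(\sigma/\varepsilon)$.
- **(P2)** For every layer and every fixed $B\ge1$,
$$D_B:=\frac{w^3}\ell\int_{|x-X|\le Bw^2}(v-\bar v)^2dx=o(1).$$
- **(P3)** We have $\int v^2=o(\varepsilon^{3/5})$, and $p-\bar p=O(\sigma)$ on $\Pi$.

### 5.1 Initial data – Proof of Proposition 3.2

For small $\mu_0>0$, the equation $S''=\phi'(S)-\mu_0$ has an even homoclinic solution, tending to a constant of order $\mu_0$. Along it $v=0$ and $h=O(\mu_0^2)$. By Lemma 4.2 and continuity, we can choose $\mu_0\asymp\varepsilon^{1/2}L^{3/4}$ so that its layer has mass $|\bar J_j|$. Call this solution $S_j$. Its layer has length $o(\varepsilon^{-1/2})$. We take as initial slope
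$$p:=(1-\zeta_0)\,\bar p+\sum_j\operatorname{sgn}(\bar J_j)\,\zeta_j\,S_j(x-x_j).$$
Here $\zeta_j$ is a cutoff around $x_j$ at scale $c/\varepsilon$. The cutoff $\zeta_0$ equals $1$ within distance $\varepsilon^{-1/2}$ of the edges, and vanishes beyond twice this distance.

Then $v=O(\varepsilon)$ on the support of $\zeta_0$, and $v-\bar v=O(\varepsilon\mu_0)$ elsewhere. The primitive with the correct mean satisfies (W1) and (W2). ∎

**Lemma 5.1.** *Well prepared data are prepared at time $0$.*

*Proof.* Condition (W1) gives $\int(v-\bar v)^2\le C\varepsilon^{3/2}$, and hence $|\mu-\bar\mu|\le C\varepsilon^{1/4}$. At a local maximum of $|p|$ we have $|\mu|\ge|\phi'(p)|$, so no such maximum has value in $[p_1,1]$. By (W1) and (W2) there is exactly one layer for each edge, with only one local maximum.

Where $p_1\le|p|\le1$ we have $|p_{xx}|\ge c$. Hence $|I|\le3\varepsilon^{-1/2}$ and $\int_I|v|\le C\varepsilon^{1/2}$. Lemma 4.1 gives (P3). Then (W1) gives $J-\bar J=O(\varepsilon^{-3/4})$, and in particular $P\ge c\varepsilon^{-1/2}$.

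By (4.2), $h(a)$ and $h(b)$ tend to $0$. Evaluating $h$ at $X$, we find that $|p_{xx}|\le C(\nu+\varepsilon^{1/2})$ where $|p|\ge P/2$. Thus $P^3\le CJ^2(\nu+\varepsilon^{1/2})$, which yields $P\le C\varepsilon^{-1/2}L^{1/4}$ and $\nu\ge c\varepsilon^{1/2}L^{3/4}$.

Lemma 4.2 now applies with $\delta\to0$. It gives $\ell/w^3\asymp\varepsilon^{3/2}L^{7/4}$, and (P1) and (P2) follow. ∎

### 5.2 Propagation

Set $\kappa:=c_0/8$. For $k\ge1$, let $t^k$ be the first time at which $J_1=\kappa\sigma R/k^2$. If no edge closes in the stage, let $t^k$ be its final time.

**Proposition 5.2.** *Fix $k$. If $U$ is prepared at $t_0$, then it is prepared uniformly on $[t_0,t^k]$. If an edge closes, then $|t^k-t_*|=O(\sigma\varepsilon^{-2})$ and $t^k-t^1=O(R^2)$.*

*Proof.* Constants may depend on $k$. Fix a small $\eta$, and consider the largest interval $[t_0,t_2]\subseteq[t_0,t^k]$ on which there is exactly one layer for each edge, each layer is $\eta$-regular, and
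$$\varepsilon|X_j-x_j|\le\nu_j,\qquad|J_j-\bar J_j|\le\varepsilon^{-7/8},\qquad\int v^2\le\varepsilon^{3/5}.\tag{5.2}$$
On this interval Lemma 4.2 gives, for every layer,
$$\ell\asymp L,\quad|J|\asymp w^2\sqrt\ell,\quad\varepsilon w^2\sqrt\ell\le C,\quad w\ge c\varepsilon^{-1/4},\quad\nu\le C\sigma,\quad w\sigma^2\le C\sqrt L.\tag{5.3}$$
In particular $\varepsilon\nu\le Cw^{-3}$ and $\varepsilon w=o(\nu)$. Set $m:=\mu-\bar\mu$.

*Step 1: the plateaus.* Lemma 4.1 gives $|p_x|+|p_{xx}|\le C\varepsilon^{3/10}$ on $\Pi$. On each plateau we apply Lemma 4.4, using the reflected extension of the corresponding piece of $\bar p$. The lateral values are $O(\nu)$ by Lemma 4.3, (5.1) and (5.2). Hence
$$|p-\bar p|\le C\sigma\ \text{ on }\Pi,\qquad|m|\le C\sigma\ \text{ everywhere}.\tag{5.4}$$

By (4.1), (4.4) and (5.3),
$$\frac d{dt}\int v^2\le-c\int_\Pi v_x^2+C\varepsilon^{7/4}L.$$
Divide $\Pi$ into cells of length $\lambda\asymp\varepsilon^{-9/16}$. By (5.4), the mean of $v=\mu_x$ on each cell is $O(\varepsilon+\sigma/\lambda)$. Poincaré's inequality gives $\int v^2\le C\lambda^2\int_\Pi v_x^2+C\varepsilon^{5/8}L$. Thus $\int v^2$ decreases whenever it exceeds $C\varepsilon^{5/8}L$. This proves (P3).

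*Step 2: heights and positions.* We now consider one layer. For a cutoff $\zeta$ whose support meets no other edge,
$$\frac d{dt}\int\zeta\,(p-\bar p)=\int\zeta_{xx}m+\zeta(x_j)\bar J'.\tag{5.5}$$
Given $s\le t$, take $\zeta=1$ within distance $CR$ of $x_j$, with transition length comparable to $R+\sqrt{t-s}$. By (5.4),
$$\big|(J-\bar J)(t)-(J-\bar J)(s)\big|\le C\sigma\big(R+\sqrt{t-s}\big).$$
Hence $J-\bar J=O(\sigma/\varepsilon)$. Since $\bar J_1'\le-c\varepsilon$ near $t_*$ and $J_1\ge c\sigma R$, we also obtain, for every layer,
$$|J(s)|\ge c\big(|J(t)|+\varepsilon(t-s)\big).\tag{5.6}$$

During a time $w^4$, the function $U$ changes by at most $C\sqrt\eta\,Pw^{3/2}$ in $L^2(X-3w,X+3w)$, as long as $X$ and $w$ change by less than $w/10$. By Lemma 4.2(2) and continuity, $X$ and $w$ therefore change by at most $o_\eta(1)w$. Adding over consecutive time intervals and using (5.6), we find
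$$|X(t)-X(t_0)|\le o_\eta(1)\Big(w(t)+\int_{t_0}^tw(s)^{-3}ds\Big)\le o_\eta(1)\frac{\nu(t)}\varepsilon.\tag{5.7}$$

Finally, on an interval $[s,s']$ of length at most $\Lambda w^4$, with $\Lambda$ fixed, the layer moves by $O(w)$. Formula (5.5), with a cutoff of width $w^2$ around it, gives
$$J(s')-J(s)=O(\sigma w^2+\varepsilon w^4+L^2)=o(|J|).\tag{5.8}$$

*Step 3: dissipation near a layer.* Let $\chi$ be a radially nonincreasing cutoff around $X(s)$, at scale $w^2$, equal to $1$ within distance $2Bw^2$. Set
$$\gamma:=e-\phi(\bar p)-\bar\mu\,(p-\bar p),\qquad\mathcal N:=\phi'(p)-\phi'(\bar p)-\phi''(\bar p)(p-\bar p).$$
Since $p_t=m_{xx}+\bar p_t+\bar J'\delta_{x_j}$, we have
$$\frac d{dt}\int\chi\gamma+\int\chi m_x^2=\frac12\int\chi_{xx}m^2+(\chi m)(x_j)\bar J'+\int\chi\bar p_t\mathcal N+\int(\chi\bar p_t)_xp_x+\int(\chi_xp_x)_xv.$$
We estimate the five terms using (5.1)–(5.4).

- The first is $O(\sigma^2w^{-2})$.
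- The second is at most $\frac12\int\chi m_x^2+C\varepsilon\nu$, because $|m(X)|\le C\nu$ and $|X-x_j|\le\nu/\varepsilon$.
- The third is $O(\varepsilon^2\sigma^2w^2)$ on $\Pi$, and $O(\varepsilon^2\nu|J|)$ on $I^+$.
- The fourth is $O(\varepsilon^2)$.
- The fifth is $O(w^{-2}L\varepsilon^{3/5})$, by the square of Lemma 4.1 integrated over $\operatorname{supp}\chi_x$.

Apart from the absorbed term, all of these are $o(\ell w^{-3})$ by (5.3). Moreover
$$\int\chi\gamma=\int_Ie-\int_I\bar\mu p+O(w^2\sigma^2+L^2),$$
and the error is $o(\ell w)$. During $[s,s']$ the values of $\bar\mu$ on the layer are $O(\nu)$ and vary by $o(\nu)$. By (5.8), both $\int_I\bar\mu p$ and $\mathcal E$ therefore vary by $o(\ell w)$.

Recall that $m_x=v-\bar v$. Lemma 4.2(3) now shows that, if the layer is $\theta$-regular at time $s$, then
$$\frac1{w^4}\int_s^{s'}D_B\,dt\le o_\theta(1),\tag{5.9}$$
where the upper limit of the right-hand side does not depend on $B$ or $\Lambda$.

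*Step 4: from integral to pointwise bounds.* Let $\bar v^\pm$ be the extensions of $\bar v$ from the two sides of $x_j$. Let $g$ pass from $\bar v^-$ to $\bar v^+$ through a fixed cutoff on $|x-X(s)|\le w/2$. By Step 2, we have $|p|\ge P/2$ on this set during $[s,s+w^4]$. The function $V:=v-g$ solves
$$V_t=(\phi''(p)V_x)_x-V_{xxxx}+(F_1)_x-F_0,$$
with $F_1:=\phi''(p)g_x-g_{xxx}-\bar\mu_t$ and $F_0:=g_t-\bar v_t$.

The functions $g$ and $\bar v$ differ only on an interval of length $O(\nu/\varepsilon)$. Within distance $2Bw^2$ of the layer, (5.1) and (5.4) give
$$|F_1|\le C\varepsilon^2\sigma\ \text{ on }\Pi,\qquad\int_{I^+}|F_1|\le C\Big(w\varepsilon^2\nu+\frac\varepsilon{w^2}\Big)\le\frac C{w^4},\qquad\int F_0^2\le C\varepsilon^5\nu.$$
Test the equation with $\chi V$, where $\chi$ is now a cutoff between the distances $\frac32Bw^2$ and $2Bw^2$. By (4.7) and (5.3),
$$\frac d{dt}\int\chi V^2\le\frac C{w^4}\int_{\operatorname{supp}\chi}V^2+\frac C{w^7}.$$
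Since $\int(g-\bar v)^2\le C\varepsilon\nu\le Cw^{-3}$, we deduce that
$$D_B(t)\le CD_{3B}(s)+\frac C{w^4}\int_s^tD_{3B}+o(1)\qquad\text{for }s\le t\le s+w^4.\tag{5.10}$$
Also $w\varepsilon^2=o(\ell w^{-3})$, so at each time the layer is $(2D_1+o(1))$-regular.

*Step 5: conclusion.* Fix $B$ and a small $\theta$. Call a time $s$ *good* if $D_{3B}(s)\le\theta$. The time $t_0$ is good. Starting from a good time, apply (5.9) with $3B$ and $\Lambda=2/\theta$.

Unless $t_2$ is reached first, there is another good time in $[s+w^4,s+\Lambda w^4]$. Moreover, every time in between is preceded, within $w^4/2$, by a time at which $D_{3B}\le o_\theta(1)$. By (5.10) we get $D_B\le o_\theta(1)$ on the whole of $[t_0,t_2]$. Since $\theta$ is arbitrary, (P2) holds uniformly, and the layers are $o(1)$-regular. Then (5.7) gives (P1).

All the defining inequalities of $t_2$ are now strict. The endpoints of the layers are transversal, and $|p|<p_1$ outside their closures. Hence $t_2=t^k$. The estimates for $t^k$ follow from $J_1-\bar J_1=O(\sigma/\varepsilon)$ and (5.6). ∎

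## 6 Vanishing edges – Proof of Theorem 3.3

**Proposition 6.1.** *In the setting of Proposition 5.2, assume that an edge closes. Along a subsequence there is a time $t'$, with $0\le t'-t^1=O(R^2)$, at which $U$ is prepared with respect to a reference for the next stage.*

The proof occupies Sections 6.1–6.4. We translate so that $x_1=0$ and $t^1=0$, and we write $\xi:=|x|/R$. Constants are now **independent of $k$**, although how small $\varepsilon$ must be may depend on $k$.

### 6.1 Blow-up around the closing edge

Let $\tilde U$ be a second solution, possibly zero. Set $z:=U-\tilde U$, $q:=z_x$, $F:=\phi'(p)-\phi'(\tilde p)$, and redefine
$$m:=F-q_{xx},\qquad\mathcal N:=F-\phi''(\tilde p)q,\qquad\gamma:=\phi(p)-\phi(\tilde p)-\phi'(\tilde p)q+\tfrac12q_x^2.$$
All weights below are modified so as to be constant for $\xi\ge5L^2$, where they are negligible. We have
$$\frac d{dt}\int\chi\gamma=-\int\chi z_t^2+\int\big(\chi_x(F-2m)+\chi_{xx}q_x\big)z_t+\int\chi\tilde p_t\mathcal N.$$
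Assume that $|\chi_x|+|\chi_{xx}|\le C\lambda^{-1}\sqrt{\chi\chi_1}$, where $|\chi_{1,x}|\le C\chi_1$. Since $F^2\le C\phi(q)$ and $\int\chi_1m^2=\int\chi_1mF+\int(\chi_1m)_xq_x$, we obtain
$$\frac d{dt}\int\chi\gamma+\frac12\int\chi z_t^2\le\frac C{\lambda^2}\int\chi_1\big(\phi(q)+q_x^2+z_t^2\big)+\int\chi\tilde p_t\mathcal N.\tag{6.1}$$

Take $\tilde U=0$ and $\chi=\chi_1=\chi_0:=\operatorname{sech}\xi$. Proposition 5.2 with $k=1$ bounds the weighted energy at time $0$. Hence, for every $S$,
$$\sup_{0\le t\le SR^2}\int\chi_0e\,dx+\int_0^{SR^2}\!\!\int\chi_0v^2\,dx\,dt\le C_S\,\sigma^2R.\tag{6.2}$$
This holds regardless of what happens to the layer.

**Lemma 6.2.** *Assume that, on an interval of length between $R$ and $4L^2R$, we have $\int e\le L^n\sigma^2R$ and $\int v^2\le L^n\sigma^2/R$, with $n$ fixed. At distance at least $R/4$ from the endpoints, we have $p=\mu+o(\sigma)$ on $\Pi$. On every layer in this region $\mu$ has the sign of $J$, and*
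$$|\mu|P\sim\frac L4,\qquad|J|\mu^2\sim\kappa\sigma^3R,\qquad\int_Ie\sim2\mu J.$$

*Proof.* We ignore factors $\varepsilon^{o(1)}$. The energy bounds the total length of the layers, and each $P$, by $\varepsilon^{-1/4}$. Hence $\int p^2\le\varepsilon^{-3/4}$, while $\int v^2\le\varepsilon^{5/4}$. The identity $\int\zeta\mu=\int\zeta\phi'(p)+\int\zeta_xp_x$ bounds a mean of $\mu$, and so $|\mu|\le\varepsilon^{1/4}$.

There are points where $e=o(1)$. By (4.1) it follows that $h=o(1)$ everywhere. At the top of a layer $\phi(P)=\mu p+o(1)$, so that $P=\varepsilon^{-1/4+o(1)}$ and $\ell\sim L/4$. Finally $\nu^{-1}\int_I|v|\le\varepsilon^{1/4}$. We conclude by Lemmas 4.2 and 4.1. ∎

Set
$$\hat U_\varepsilon(x,t):=\frac{U(Rx,R^2t)-U(0,0)}{\sigma R},\qquad\hat\mu_\varepsilon(x,t):=\frac{\mu(Rx,R^2t)}\sigma,\qquad A_\varepsilon(t):=\int\operatorname{sech}(x)\,\hat\mu_{\varepsilon,x}^2\,dx.$$
Then $\hat U_{\varepsilon,t}=\hat\mu_{\varepsilon,x}$, and $A_\varepsilon$ is bounded in $L^1_{\rm loc}$ by (6.2).

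At times when $A_\varepsilon\le A$, the function $\hat\mu_\varepsilon$ is bounded in $H^1_{\rm loc}$. By Lemma 6.2, every layer then has rescaled mass asymptotic to $\kappa/\hat\mu_\varepsilon^2$ and rescaled energy asymptotic to $2\kappa/|\hat\mu_\varepsilon|$. So the number and the masses of the layers are locally bounded, and $\hat U_\varepsilon$ is bounded in $BV_{\rm loc}$.

The remaining times have measure $O(1/A)$ in every bounded interval. Along a subsequence, $\hat U_\varepsilon$ therefore converges to some $\hat U$ in $L^2_{\rm loc}$, locally uniformly in $t\ge0$. Whenever $A_\varepsilon(t)$ stays bounded, $\hat\mu_\varepsilon(t)$ converges locally uniformly to the density of the absolutely continuous part of $D\hat U(t)$. This density is thus the weak limit $\hat\mu$ of $\hat\mu_\varepsilon$.

We obtain $\hat U_t=\hat\mu_x$ and, by Fatou's lemma, for almost every $t$,
$$D\hat U(t)=\hat\mu\,dx+\sum_ia_i\delta_{y_i},\qquad a_i\hat\mu(y_i)>0,\qquad|a_i|\,\hat\mu(y_i)^2\ge\kappa.\tag{6.3}$$
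The sum is locally finite. Layers tending to the same point have the same sign, so no cancellation occurs, and equality holds for an atom produced by a single layer. By (6.2), on bounded space-time sets $|\hat\mu(y_i)|$ is bounded away from zero.

### 6.2 The collapse takes a finite rescaled time

We may assume that $t^k/R^2\to s_k$ for every integer $k$. By Proposition 5.2, for $t\le s_k$ the only atom is at the origin. Its mass $a(t)$ satisfies $a(t)\ge\kappa/k^2=a(s_k)$. Hence $0<\hat\mu(0,t)\le k$, and $\hat\mu$ solves the heat equation for $x\ne0$.

The rescaled reference slope tends to $g(x):=g^\pm x$ for $\pm x>0$, and $g^+-g^-<0$ by nondegeneracy. The function $\hat\mu-g$ is bounded on each $[0,s_k]$, and initially it is bounded by some $C_1$. The maximum principle gives $\hat\mu-g\ge-C_1$.

Let $\zeta:=\operatorname{sech}(x/r)$, so that $\zeta''\le\zeta/r^2$. The positive quantity $\mathcal I:=a+\int\zeta\,(\hat\mu-g+C_1)$ satisfies
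$$\mathcal I'=\int\zeta''\hat\mu\le\frac{\mathcal I}{r^2}+g^+-g^-,\qquad\mathcal I(0)\le\kappa+Cr.$$
For large $r$ it decreases at a definite rate. Therefore $s_\infty:=\lim s_k$ is finite.

We can now bound the far field uniformly in $k$. By (6.2) and Lemma 4.5, we have $|p|\le C\sigma$ at $\xi=1$ for $0\le t\le t^k$. For negative times in the cylinders we use Proposition 5.2 with $k=1$. Lemma 4.4 then gives
$$|p-\bar p|\le C\sigma\qquad\text{on }\Pi\cap\{\xi\ge1\},\quad-R^2\le t\le t^k.\tag{6.4}$$
Thus $|\hat\mu|\le C|x|$ for $|x|\ge1$ and $t<s_\infty$. For large $k$, the maximum principle also gives $|\hat\mu|\le k$ on $[-3,3]\times[0,s_k]$.

Let $\mu_k$ solve the heat equation on $\mathbb R$ for $t\ge s_k$, starting from the density of $D\hat U(s_k)$. By (6.2), this density is bounded in $L^2(-1,1)$ uniformly in $k$. Hence, for large $k$ and $s_k\le t\le s_\infty+1$,
$$|\mu_k|\le C_2|x|\quad\text{for }|x|\ge3,\qquad|\mu_k|\le k\quad\text{for }|x|\le3.\tag{6.5}$$

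### 6.3 The collapse does not propagate

Small fragments are invisible in the blow-up, and we must exclude that they travel to regions where they could grow. We fix a small $\theta$, then a small $\delta$, and finally $k$ such that $s_k>s_\infty-\delta/2$.

Let $\tilde U$ be the solution whose slope at time $t^k$ is $\zeta p$, where $\zeta=0$ for $\xi\le2$ and $\zeta=1$ for $\xi\ge3$. Let $\bar U^+$ be the reference for the next stage, translated so that $t^k$ corresponds to the time $R^2$ after closing.

This translation is $O(\sigma\varepsilon^{-2})$. It changes the reference slopes by $O(\sigma)$, the jumps by $O(\sigma/\varepsilon)$, and the velocities near the remaining edges by $O(\varepsilon\sigma)$. By (6.4) and Lemma 4.5, $\tilde U$ is therefore prepared at $t^k$ with respect to $\bar U^+$. Proposition 5.2 applies to it, and Lemmas 4.4 and 4.5 give
$$|\tilde p|\le C\sigma(1+\xi),\qquad R|\tilde p_x|+R|\tilde v|+R^2|\tilde p_t|\le C\sigma\tag{6.6}$$
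for $\xi\le4L^2$ and $t^k\le t\le t^k+R^2$.

We claim that, for $t^k\le t\le t^k+\delta R^2$,
$$|q|\le1+\theta\,\frac L\sigma\,e^{-\xi/2}\quad\text{if }3\le\xi\le L^2,\qquad|q|\le\varepsilon^2\quad\text{if }\xi\ge L^2.\tag{6.7}$$
Initially $q=0$ on these sets. We assume (6.7) up to some time, and we improve it.

*Relative energy.* For $3\le\xi\le4L^2$ we have $|q|\le Q:=C\theta L/(\sigma\xi)$, and $\phi(Q)\ge L/5$. Hence $\min\{q^2,|q|\}\le C\theta\,\phi(q)/(\sigma\xi)$. In general,
$$|\mathcal N|\le C\min\{q^2,|q|\},\qquad\big|\gamma-\phi(q)-\tfrac12q_x^2\big|\le C|\tilde p|\min\{q^2,|q|\}.$$
For small $\theta$, (6.6) thus gives $\gamma\ge\frac12(\phi(q)+q_x^2)$ and $|\tilde p_t\mathcal N|\le CR^{-2}\gamma$ in this region.

We apply (6.1) with a smooth $\chi_1\asymp\exp(L^2-|\xi-L^2|)$ and $\chi=\zeta^4\chi_1$. Here $\zeta=1$ for $4\le\xi\le3L^2$, and $\zeta$ is supported in $3\le\xi\le3L^2+1$. The contribution of $\{\xi\le4\}$ to the right-hand side is controlled by (6.2) and (6.6), and that of $\{\xi\ge3L^2\}$ is negligible. Gronwall's lemma gives
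$$\sup_t\int\chi\gamma+\iint\chi z_t^2\le C\delta\,\sigma^2R.\tag{6.8}$$

*The first bound in (6.7).* Take an interval of length $\lambda:=\delta^{1/3}R$ inside $\{2\le\xi\le6\}$. By (6.4), at time $t^k$ the energy of $U$ on its double is $O(\lambda\sigma^2)$. By (6.1) with $\tilde U=0$, and (6.2), the energy on the interval stays below $C\delta^{1/3}\sigma^2R$.

Together with (6.8), this shows that every point with $3\le\xi\le L^2$ lies in an interval of length $\lambda$ on which
$$\int\big(\phi(q)+q_x^2\big)\le C\delta^{1/3}\,\frac{L^{3/2}}\sigma\,e^{-\xi}.$$
This interval contains points where $|q|\le1/4$. So, wherever $|q|\ge1/2$, the integral is at least $c|q|\sqrt{\phi(q)}$. If $|q|$ exceeded half of the first bound in (6.7), then $\phi(q)\ge cLe^{-\xi}$, and the integral would be at least $c\theta L^{3/2}\sigma^{-1}e^{-\xi}$. This is impossible for small $\delta$.

*The second bound in (6.7).* Let $Z:=z-z(t^k)$. By (6.8), on $\{L^2/2\le\xi\le L^2\}$ the function $Z$ is negligible in $L^2$, and $q$ is negligible uniformly. For $\xi\ge L^2/2$ we have
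$$Z_t=\big((\phi''(\tilde p)+O(\varepsilon^2))Z_x\big)_x-Z_{xxxx}.$$
We apply (4.7) to $\tilde p$, with a cutoff that rises from $0$ to $1$ on $L^2/2\le\xi\le L^2/2+1$. The term $O(\varepsilon^2)$ is absorbed because $\varepsilon^2w_j^2\to0$. The remaining layers have $w_j^4\gg R^2$.

By Gronwall's lemma, $Z$ is negligible in $L^2$ for $\xi\ge L^2/2+1$. By interpolation with the rough bounds, so are all its space derivatives. This proves (6.7).

By Lemma 6.2 and (6.7), for $s_k<t<s_\infty+\delta/2$ every atom with $|y_i|>3$ satisfies
$$|\hat\mu(y_i)|\ge\frac{e^{|y_i|/2}}{4\theta}\ge C_2|y_i|,\tag{6.9}$$
provided that $\theta$ was chosen small enough.

### 6.4 No fragment survives

Take any large integer $n\ge k$, and set $K:=\kappa/n^2$ and $\hat m:=\hat\mu-\mu_n$. For $s_n\le t\le s_\infty+\delta/2$, define $W$ by $W_t=\hat m_x$ and $W(s_n)=\frac K2\operatorname{sgn}x$. Then
$$DW=\hat m\,dx+\sum_ia_i\delta_{y_i}.$$

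We claim that $|W|\le K/2$. Let $Y:=\operatorname{sgn}(W)(|W|-K/2)_+$. Its absolutely continuous derivative is $Y'=\hat m\mathbf 1_{\{Y\ne0\}}$. Its jumps $[Y]_i$ have the sign of $a_i$, and $|a_i|\le K+|[Y]_i|$. With $\chi:=\operatorname{sech}^2x$,
$$\frac12\frac d{dt}\int\chi Y^2\le-\frac12\int\chi\,Y'^2+C\int\chi Y^2-\sum_i\chi(y_i)\,\hat m(y_i)[Y]_i.\tag{6.10}$$

By (6.5) and (6.9), the atoms with $|y_i|>3$ give nonpositive contributions. For the others, (6.3) and (6.5) give
$$\operatorname{sgn}(a_i)\,\hat m(y_i)\ge\sqrt{\frac\kappa{K+|[Y]_i|}}-n\ge-\frac n{2K}\,|[Y]_i|.$$
Their total contribution is thus at most $\frac n{2K}\sum_{|y_i|\le3}[Y]_i^2$.

Let $D(t):=\int_{-4}^4\hat\mu_x^2\,dx$. Since $|\hat\mu(y_i)|\ge c$, atoms of opposite signs in $[-4,4]$ are at distance at least $c/D$. Cover $[-3,3]$ by intervals of length $\lambda:=\vartheta/(1+D)$, with $\vartheta$ small. In the triple of each interval, all jumps of $Y$ have the same sign. Comparing the means of $Y$ on the two outer thirds, and then summing, we get
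$$\sum_{|y_i|\le3}[Y]_i^2\le\frac C\lambda\int_{-4}^4Y^2+C\lambda\int_{-4}^4Y'^2.$$
For $\vartheta$ small, depending on $n$, inequality (6.10) becomes
$$\frac d{dt}\int\chi Y^2\le C_n(1+D)\int\chi Y^2.$$
Since $D$ is integrable and $Y(s_n)=0$, the claim follows.

Every atom therefore has mass at most $\kappa/n^2$. As $n$ is arbitrary, **there are no atoms for almost every $t\in(s_\infty,s_\infty+\delta/2)$.**

By (6.2), (6.8) and Fatou's lemma, we can choose such a time $s$ and a subsequence so that, at $t':=sR^2$,
$$\int\chi_0v^2+\int\chi z_t^2=O(\sigma^2/R),$$
where $\chi$ is the weight in (6.8). Then $\mu-\tilde\mu=O(\sigma)$ for $\xi\le L^2$, and Lemma 6.2 applies on $\{\xi\le2L^2\}$.

A layer with $3\le\xi\le L^2$ would have $P\ge cL/(\sigma\xi)$. This contradicts (6.7) once $\xi$ exceeds a constant. Layers with bounded $\xi$ would produce an atom. Hence there are no layers for $\xi\le L^2$. In this region $p-\tilde p=O(\sigma)$ and $\int v^2=O(L^2\sigma^2/R)$.

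For $\xi\ge L^2$, the derivatives of $U$ and $\tilde U$ differ by negligible quantities. Since $\tilde U$ is prepared at $t'$ with respect to $\bar U^+$, so is $U$. This proves Proposition 6.1. ∎

### 6.5 Conclusion

*Proof of Theorem 3.3.* Enlarging $T$ slightly, we may assume that it is not a closing time. It suffices to show that every sequence $\varepsilon\to0^+$ has a subsequence along which the conclusions hold.

We start from Lemma 5.1, and we apply Propositions 5.2 and 6.1 alternately, at most $N$ times. We then apply Proposition 5.2 to the last stage. In the original variables, the solution is prepared outside finitely many time intervals of length $O(\sigma^2)$, which tend to the closing times. The references are time translations of the stages of $u$ by $O(\sigma)$.

At a prepared time, slopes on the plateaus and jump heights agree with those of the reference up to $O(\sigma)$. The intervals that contain an edge and its layer have length $O(\nu_j)$, and there the additional error is $O(\varepsilon|J_j|)$. Since $\nu_j(\varepsilon J_j)^2\le C\sigma^2$ and means are conserved, the $L^2$ distance from the reference is $O(\sigma)$.

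The time translations cost $O(\sigma)$ because $u_t$ is bounded. The exceptional intervals cost $O(\sigma)$ by (2.1). This proves (1).

Statement (2) follows from (P1), (P3) and Lemmas 4.1 and 4.2. For (3), we have $\varepsilon J\to H$ and $\ell\sim L/2$. Lemma 4.2 gives the parabolic slope, together with
$$2w^2\sim\frac{3|H|}{2\varepsilon\sqrt L},\qquad\mu^2\sim\frac{2\varepsilon L^{3/2}}{3|H|}.$$
These are the stated formulas. ∎

*Proof of Corollary 3.4.* Fix $T<T_K$ and a small $\tau>0$. In $u^K(\tau)$, replace $f$ on each component of $K$ by a fine monotone step function with the same values at the endpoints. The result is admissible. Its limit evolution is constant in time on $K$, equals $u^K(t+\tau)$ elsewhere, and has no closing time in $[0,T]$.

We apply Theorem 3.3 to the approximation constructed in Section 5.1. Its uniform distance from this admissible function is at most the largest jump plus $o(1)$. A diagonal argument, in which $\tau$ and the step size tend to $0$ and $T\to T_K$, completes the proof. ∎
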